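\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{borel}{Borel Density Theorem}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\operatorname{Mat}_2}

\begin{document}

\title[Heegaard genera via mod $p$ cohomology]{Heegaard genera in congruence towers\\ via mod $p$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon proved that every closed hyperbolic 3-manifold has a tower of congruence covers in which the Heegaard genus is at least the degree to the power $\frac18-\epsilon$, or $\frac14-\epsilon$ if the manifold is arithmetic. We give a short proof, with a larger exponent, which treats all finite-volume hyperbolic 3-manifolds at once. Its main step is a dimension count in twisted cohomology.
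\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be an orientable hyperbolic 3-manifold of finite volume, and write $g(M)$ for its Heegaard genus. Since Heegaard splittings lift, the genus of a finite cover of $M$ grows at most linearly with the degree. Lower bounds are harder to obtain. Lackenby \cite{lac} used Property $\tau$ to show that the growth is linear for the congruence covers of an arithmetic manifold. Long, Lubotzky and Reid \cite{llr} found a cofinal family with linear growth for every closed $M$, by means of the expansion theorem of Bourgain and Gamburd. For congruence towers, Jeon proved the following without using expansion.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{jeon}}]\label{jeon}
Let $\epsilon>0$. If $M$ is closed, it has a tower of finite congruence covers $\dots\to M_2\to M_1\to M$, with degrees tending to infinity, such that
\[
g(M_i)\geq[\pi_1(M):\pi_1(M_i)]^{\frac18-\epsilon}\quad\text{for all }i.
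\]
If $M$ is arithmetic, closed or not, the same holds with exponent $\frac14-\epsilon$.
\end{theorem}

Jeon's proof builds covers of large injectivity radius and applies the genus bound of Bachman, Cooper and White \cite{bcw}. It uses the Prime Geodesic Theorem, the Prime Number Theorem, Chebotarev's Density Theorem and an estimate for norms of traces. The closed arithmetic case also needs a count of distinct lengths, and the non-compact case has a separate proof. We deduce all cases from one statement about $b_1(\,\cdot\,;\F)=\dim H^1(\,\cdot\,;\F)$.

\begin{theorem}\label{main}
For every orientable hyperbolic 3-manifold $M$ of finite volume, there are a prime $p$, a constant $c>0$ and a tower of principal congruence covers $\dots\to M_2\to M_1\to M$, with degrees tending to infinity, such that
\[
2g(M_i)\geq b_1(M_i;\F)\geq c\,[\pi_1(M):\pi_1(M_i)]^{\frac5{12}}\quad\text{for all }i.
\]
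\end{theorem}

Our contribution is the proof, since homology growth of this kind is known. Calegari and Emerton \cite{ce} showed that in a $p$-adic analytic tower of 3-manifolds whose group has dimension $d>3$, the mod $p$ homology grows at least like the degree to the power $1-1/d$. With $d\geq6$ this gives Theorem \ref{main} with exponent $\frac56$. Closely related bounds were first obtained in L.~Wall's thesis; see the account in \cite[\S1.3]{blls}. The argument of \cite{ce} works with completed homology as a module over an Iwasawa algebra. Ours uses only finite modules and none of the results mentioned so far. Apart from the standard facts listed in Section 2, of which the main ones are Poincar\'e duality and Borel density, it is self-contained.

The idea of finding homology in a $p$-group cover from a filtration is also older; see Shalen and Wagreich \cite{sw} and Lackenby \cite[Theorem 1.6]{lac2}. The closest inequality to ours that we know is due to Yu \cite[Theorem 3.1]{yu}, who uses the powers of the augmentation ideal as we do. For a balanced presentation, Yu's bound subtracts the whole degree of the cover, which is too much here. Lemma \ref{count} avoids this loss by choosing a \emph{largest} trivial subquotient of the group algebra, so that each error term is bounded by the dimension of that same subquotient.

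Section 2 fixes notation. Both theorems are proved in Section 3, using a matrix computation that is carried out in Section 4. In Section 5 we recover the exponent $\frac56$ with one more paragraph and discuss the limits of the method.

\section{Some Background}

\subsection{Congruence Subgroups}
Write $M=\mathbb{H}^3/\Gamma$ with $\Gamma\subset PSL_2(\C)$, and let $\hat\Gamma$ be the preimage of $\Gamma$ in $SL_2(\C)$. Up to conjugation, $\hat\Gamma$ has entries in a number field $K\subset\C$ \cite[Chapter 3]{mr}. As it is finitely generated, we have
\[
\hat\Gamma\subset SL_2(R),\qquad R=\mathcal{O}_K[1/s],
\]
for some positive integer $s$. The matrix ring $\Mat(R)$ is a free $\Z[1/s]$-module of rank $m=4[K:\Q]$.

For a nonzero ideal $J$ of $R$, the \emph{principal congruence subgroup} $\Gamma(J)$ is the image in $\Gamma$ of $\{u\in\hat\Gamma\mid u\equiv1 \bmod J\}$. A \emph{congruence cover} is a cover whose group contains some $\Gamma(J)$. This agrees with \cite{jeon}: the ring $\mathcal{O}_S$ used there lies in $R$ for suitable $s$, and the levels $J$ and $J\cap\mathcal{O}_S$ define the same subgroup.

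\subsection{Heegaard Genus}
A Heegaard surface of a 3-manifold $N$ carries $\pi_1(N)$, so this group is generated by $2g(N)$ elements. Therefore
\begin{equation}\label{genus}
2g(N)\geq b_1(N;\F).
\end{equation}
We identify a cusped manifold with its compact core. The boundary of the core consists of tori, so its Euler characteristic is zero, as in the closed case.

\subsection{Twisted Cohomology}
Let $N$ be a compact connected orientable 3-manifold with $\chi(N)=0$, and let $G=\pi_1(N)$. For a finite left $\F[G]$-module $U$, let $H^i(U)$ be the cohomology of $N$ with local coefficients $U$, and put $h^i(U)=\dim H^i(U)$. We use the long exact sequence and three standard facts (see \cite[\S3.H]{hat}).
\begin{itemize}
\item[(H1)] $H^0(U)$ is the submodule of invariants $U^G$. By Poincar\'e duality, $H^3(U)$ is the quotient module of coinvariants $U_G$ if $N$ is closed, and it is zero otherwise.
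\item[(H2)] $h^0(U)-h^1(U)+h^2(U)-h^3(U)=\chi(N)\dim U=0$.
\item[(H3)] If $N'\to N$ is a finite regular cover with group $Q$, then $h^1(\F[Q])=b_1(N';\F)$.
\end{itemize}
A \emph{trivial subquotient} of a module $A$ is a quotient $V/W$ of submodules $W\subset V\subset A$ such that $G$ acts trivially on $V/W$.

\subsection{Density}
Regard $SL_2(\C)$ as a real Lie group.

\begin{borel}[\cite{bor}]
In a finite-dimensional continuous real representation of $SL_2(\C)$, every subspace invariant under a lattice is invariant under the whole group.
\end{borel}

The real Lie algebra $\mathfrak{sl}_2(\C)$ is simple of dimension 6. Hence the $\hat\Gamma$-conjugates of any nonzero traceless matrix span it over $\mathbb{R}$.

\section{Proof of Theorems \ref{jeon} and \ref{main}}

The plan is to pass from level $p^n$ to level $p^{2n}$, up to a fixed factor. The deck group of this cover is abelian, and its exponent is small compared with its order. Its group algebra therefore has a large trivial subquotient, and this forces the cover to have large homology. The first lemma, proved in Section 4, describes the deck groups.

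\begin{lemma}\label{filt}
There are an odd prime $p$ and principal congruence subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ of $\Gamma$ such that, for all $n\geq1$,
\begin{itemize}
\item[(a)] $\Gamma_n/\Gamma_{n+1}\cong(\Z/p)^{r_n}$, where $6\leq r_1\leq r_2\leq\dots\leq m$;
\item[(b)] $\Gamma_n/\Gamma_{2n}$ is isomorphic to a subgroup of $(\Z/p^n)^m$.
\end{itemize}
\end{lemma}

The second lemma is the main step.

\begin{lemma}\label{count}
Let $N$ be a compact connected orientable 3-manifold with $\chi(N)=0$, and let $N'\to N$ be a finite regular cover with group $Q$. Let $a$ be the largest dimension of a trivial subquotient of $A=\F[Q]$. Then
\[
2\,b_1(N';\F)\geq\big(b_1(N;\F)-3\big)\,a.
\]
\end{lemma}

\begin{proof}
Put $b'=b_1(N';\F)$, so that $b'=h^1(A)$ by (H3). Let $U$ be any submodule of $A$. Both $(A/U)^G$ and $U_G$ are trivial subquotients of $A$, so (H1) gives $h^0(A/U)\leq a$ and $h^3(U)\leq a$. From the exact sequence $H^0(A/U)\to H^1(U)\to H^1(A)$, and then from (H2), we obtain
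\[
h^1(U)\leq a+b',\qquad h^2(U)\leq h^1(U)+h^3(U)\leq 2a+b'.
\]
Now take a trivial subquotient $V/W$ of dimension $a$. The exact sequence $H^1(V)\to H^1(V/W)\to H^2(W)$ gives
\[
a\,b_1(N;\F)=h^1(V/W)\leq h^1(V)+h^2(W)\leq 3a+2b'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With the groups of Lemma \ref{filt}, let $N_n=\mathbb{H}^3/\Gamma_n$ and $M_n=N_{2n}$. Fix $n$, and put $q=p^n$ and $Q=\Gamma_n/\Gamma_{2n}$. By (a) we have $|Q|=p^{r_n+\dots+r_{2n-1}}$, and
\begin{equation}\label{size}
b_1(N_n;\F)\geq6,\qquad |Q|\geq q^6,\qquad |Q|\geq[\Gamma_1:\Gamma_n].
\end{equation}
The last inequality says that $|Q|^2\geq[\Gamma_1:\Gamma_{2n}]$.

By (b), $Q$ is abelian and is generated by elements $u_1,\dots,u_m$ with $u_i^q=1$. The augmentation ideal $I$ of $\F[Q]$ is generated by the commuting elements $u_i-1$, and $(u_i-1)^q=u_i^q-1=0$. Hence $I^{mq}=0$. The trivial subquotients $I^j/I^{j+1}$ with $0\leq j<mq$ thus have total dimension $|Q|$, and one of them has dimension at least $|Q|/(mq)$. Applying Lemma \ref{count} to $N_{2n}\to N_n$ and using \eqref{size}, we get
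\[
b_1(M_n;\F)\geq\frac32\cdot\frac{|Q|}{mq}\geq\frac{3}{2m}\,|Q|^{\frac56}\geq\frac3{2m}\,[\Gamma_1:\Gamma_{2n}]^{\frac5{12}}.
\]
The degrees tend to infinity by (a). In view of \eqref{genus}, the theorem holds with $c=\frac{3}{2m}[\Gamma:\Gamma_1]^{-5/12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jeon}]
We have $\frac c2\,x^{5/12}\geq x^{1/4}$ for large $x$. After finitely many terms are discarded, the tower of Theorem \ref{main} therefore satisfies $g(M_i)\geq[\pi_1(M):\pi_1(M_i)]^{1/4}$ for all $i$. This gives every case of the theorem, for every $\epsilon$.
\end{proof}

\section{Proof of Lemma \ref{filt}}

We use the usual filtration of a matrix group by congruence subgroups, as in \cite[Chapter 5]{ddms}. The only point that needs care is to choose the first level so that $r_1\geq6$.

Take a loxodromic element $\gamma\in\hat\Gamma$ with trace $t$, and put $X=\gamma-\gamma^{-1}$. Then $\operatorname{tr}X=0$ and $\det X=4-t^2\neq0$. By Section 2.4 there are $w_1,\dots,w_6\in\hat\Gamma$ such that the matrices $X_i=w_iXw_i^{-1}$ are linearly independent over $\mathbb{R}$, hence over $\Q$. Their coordinates in a $\Z[1/s]$-basis of $\Mat(R)$ have a nonzero $6\times6$ minor. Fix an odd prime $p\nmid s$ which is coprime to this minor and to $\det X$. Then in $\Mat(R/pR)$ the $X_i$ are linearly independent over $\F$, and $X$ is invertible.

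Since $R/pR$ is finite, some positive power $\delta$ of $\gamma$ satisfies $\delta\equiv1\bmod p$. By Cayley--Hamilton, the matrices $Y_j=\gamma^j-\gamma^{-j}$ satisfy $Y_{j+1}=tY_j-Y_{j-1}$, with $Y_0=0$ and $Y_1=X$. So $\delta-\delta^{-1}\in RX$. This matrix vanishes modulo $p$, and it is nonzero because $\gamma$ has infinite order. As $X$ is invertible modulo $p$, it follows that $\delta-\delta^{-1}=p\beta X$ for some nonzero $\beta\in R$. Equivalently,
\begin{equation}\label{delta}
\delta^2=1+p\beta\,\delta X.
\end{equation}

For $n\geq1$ let $\Gamma_n=\Gamma(p^n\beta R)$. Since $-1\not\equiv1\bmod p$, we may identify $\Gamma_n$ with the group of all $u\in\hat\Gamma$ of the form
\[
u=1+p^n\beta\,Z_n(u),\qquad Z_n(u)\in\Mat(R).
\]
Multiplying two such matrices gives $Z_n(uv)\equiv Z_n(u)+Z_n(v)\bmod p^n$. Thus, for $1\leq j\leq n$, the map $Z_n$ induces an injective homomorphism
\[
\Gamma_n/\Gamma_{n+j}\longrightarrow\Mat(R/p^jR)\cong(\Z/p^j)^m.
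\]
The case $j=n$ is (b).

For $j=1$, call the image $L_n$ and let $r_n=\dim L_n\leq m$. In the binomial expansion of $(1+p^n\beta Z)^p$, every term after the first two is divisible by $p^{n+2}\beta$, because $p$ is an odd prime. Hence for $u\in\Gamma_n$ we have
\begin{equation}\label{power}
u^p\in\Gamma_{n+1},\qquad Z_{n+1}(u^p)\equiv Z_n(u)\bmod p,
\end{equation}
and so $L_n\subset L_{n+1}$. Finally, \eqref{delta} shows that $w_i\delta^2w_i^{-1}$ lies in $\Gamma_1$ and that $Z_1(w_i\delta^2w_i^{-1})\equiv X_i\bmod p$. Therefore $r_1\geq6$, which proves (a). \qed

\section{Final Comments}

\noindent(1) Lemma \ref{count} also gives the exponent $\frac56$ of \cite{ce} if we allow nonabelian deck groups. The extra ingredient is Lazard's observation that their graded group algebras are commutative (compare \cite[Chapter 7]{ddms}), which we check directly.

Choose $k$ so that $r_n$ has a constant value $d\geq6$ for $n\geq k$, and let $u_1,\dots,u_d\in\Gamma_k$ represent a basis of $\Gamma_k/\Gamma_{k+1}$. By \eqref{power}, their $p^j$-th powers represent a basis of $\Gamma_{k+j}/\Gamma_{k+j+1}$. Put $q=p^n$ and $Q=\Gamma_k/\Gamma_{k+n}$. Then $Q$ has order $q^d$ and is generated by the $u_i$. Its commutator subgroup lies in $\Gamma_{k+1}/\Gamma_{k+n}$, which is generated by the $u_i^p$. Let $I$ be the augmentation ideal of $\F[Q]$ and let $x_i=u_i-1$, so that $x_i^q=0$. Since $u_i^p-1=x_i^p\in I^3$, the ring $\F[Q]/I^3$ is commutative, and so $x_ix_j-x_jx_i\in I^3$. The words of length $\ell$ in the $x_i$ span $I^\ell/I^{\ell+1}$, and in this quotient their letters can now be reordered freely. Hence $I^{dq}=I^{dq+1}$. The augmentation ideal of a finite $p$-group over $\F$ is nilpotent, so $I^{dq}=0$. As before, Lemma \ref{count} yields
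\[
b_1(N_{k+n};\F)\geq\frac{d-3}{2}\cdot\frac{q^d}{dq}\geq\frac14\,[\Gamma_k:\Gamma_{k+n}]^{\frac56}\qquad\text{for all }n\geq1.
\]

\medskip
\noindent(2) The number 3 in Lemma \ref{count} cannot be lowered. The covers of the 3-torus with group $(\Z/p^n)^3$ all have $b_1=3$, although $a\geq p^{2n}/3$. This is why we view $\mathfrak{sl}_2(\C)$ as a real space of dimension 6 and not as a complex space of dimension 3.

\medskip
\noindent(3) If $Q$ has an element $u$ of order $q$, then $a\leq|Q|/q$. Indeed, $\F[Q]$ is generated by $|Q|/q$ elements over the principal ideal domain $\F[T]$, with $T$ acting as $u$, and the same is then true of each subquotient. So Lemma \ref{count}, applied over a fixed base in our tower, cannot give the linear growth that expansion provides. Our argument also gives no estimate for the injectivity radius, and it does not replace the separate results on embedded balls in \cite[Theorems 1.4 and 1.5]{jeon}.

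\begin{thebibliography}{99}

\bibitem{bcw} D.~Bachman, D.~Cooper and M.~E.~White, \emph{Large embedded balls and Heegaard genus in negative curvature}, Algebr. Geom. Topol. 4 (2004), 31--47.

\bibitem{blls} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014), 311--329.

\bibitem{bor} A.~Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. 72 (1960), 179--188.

\bibitem{ce} F.~Calegari and M.~Emerton, \emph{Mod-$p$ cohomology growth in $p$-adic analytic towers of 3-manifolds}, Groups Geom. Dyn. 5 (2011), 355--366.

\bibitem{ddms} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

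\bibitem{jeon} B.~Jeon, \emph{Heegaard genera in congruence towers of hyperbolic 3-manifolds}, Pacific J. Math. 258 (2012), 143--164. Theorem numbers refer to arXiv:1105.2372.

\bibitem{lac} M.~Lackenby, \emph{Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$}, Invent. Math. 164 (2006), 317--359.

\bibitem{lac2} M.~Lackenby, \emph{New lower bounds on subgroup growth and homology growth}, Proc. London Math. Soc. 98 (2009), 271--297; arXiv:math/0512261.

\bibitem{llr} D.~D.~Long, A.~Lubotzky and A.~W.~Reid, \emph{Heegaard genus and property $\tau$ for hyperbolic 3-manifolds}, J. Topol. 1 (2008), 152--158.

\bibitem{mr} C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{sw} P.~B.~Shalen and P.~Wagreich, \emph{Growth rates, $Z_p$-homology, and volumes of hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 331 (1992), 895--917.

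\bibitem{yu} L.~Yu, \emph{On free $\Z_p$-torus actions in dimension two and three}, arXiv:1210.4068.

\end{thebibliography}

\end{document}
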